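\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{color}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\horiz}{\begin{center}\rule{0.3\textwidth}{0.5pt}\end{center}}
\newcommand{\sk}{\operatorname{Sk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\zero}{\operatorname{zero}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
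\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}

\title{Exact enumeration and limit laws of cut vertices in planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Drmota, Noy and Stufler (2023) proved a law of large numbers for the number of cut vertices in a uniform planar map with $n$ edges, and conjectured a central limit theorem. We prove this conjecture, with a local limit theorem and the exact asymptotic variance $\frac{4883\sqrt{17}-20043}{1088}\,n$. These results come from a solution of the underlying counting problem: the generating function of planar maps by edges and cut vertices is algebraic, and we give it explicitly. Our approach follows Fang's treatment of planar $\lambda$-terms, in which connectivity is read from the excess of sub-trees of a skeleton. It also applies to loopless and to bridgeless maps, and gives the joint limit law of the numbers of vertices lying in exactly $k$ blocks.
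\end{abstract}

\horiz

Many statistics of large random planar maps have Gaussian fluctuations. Examples are the number of vertices of a given degree \cite{DP}, of simple faces of a given degree \cite{DNY}, and of occurrences of a fixed pattern \cite{DHW, Hainzl}; see also \cite{DS} for transfers between families of maps. Cut vertices are of a different nature, since no neighborhood of bounded radius decides whether a vertex separates a map. In labeled planar graphs, they can be tracked directly in the decomposition into blocks, and their number is asymptotically normal \cite{GNR}. In maps, blocks are attached at corners instead of vertices, so the same approach requires the degrees of all the vertices of each block.

Let $X_n$ be the number of cut vertices in a uniform rooted planar map with $n$ edges. Drmota, Noy and Stufler proved in \cite{DNS} that $X_n/n$ converges in probability to $\mu = (5-\sqrt{17})/4$, and that $\EE X_n = \mu n + O(1)$. They obtained a central limit theorem for subcritical families, in which all blocks are small. For general maps, they indicated that their method extends to the variance, without carrying out the computation, but that it does not seem to reach arbitrary moments. Supported by simulations, which gave a variance of about $0.082788\,n$, they made the following conjecture.

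\begin{conj}[\cite{DNS}] \label{conj:clt}
  The number $X_n$ of cut vertices satisfies a central limit theorem.
\end{conj}

In this article, we prove Conjecture~\ref{conj:clt} in a stronger form.

\begin{thm} \label{thm:clt}
  Let
  \[
    \mu = \frac{5-\sqrt{17}}{4}, \qquad \sigma^2 = \frac{4883\sqrt{17}-20043}{1088} = 0.082835\ldots
  \]
  Then $\Var X_n = \sigma^2 n + O(1)$, and $(X_n - \mu n)/(\sigma\sqrt n)$ is at Kolmogorov distance $O(n^{-1/2})$ from the standard normal law. Moreover, uniformly in the integer $k$,
  \[
    \PP[X_n = k] = \frac{1}{\sigma\sqrt{2\pi n}} \exp\left( -\frac{(k-\mu n)^2}{2\sigma^2 n} \right) + O\left(\frac1n\right).
  \]
  The same holds for uniform loopless maps with $\mu = (3955-351\sqrt{105})/1792$, and for uniform bridgeless maps with $\mu = (3885-351\sqrt{105})/1792$, each with some $\sigma^2>0$.
\end{thm}

Instead of computing moments, we count maps exactly by their cut vertices. We can even control the \emph{block degree} of each vertex, which is the number of blocks containing it. Cut vertices are those of block degree at least $2$.

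\begin{thm} \label{thm:alg}
  For every $K \geq 2$, the generating function of planar maps by their numbers of edges, loops, bridges, vertices of block degree $k$ for each $k<K$, and vertices of block degree at least $K$, is algebraic. In particular, the generating function by edges and cut vertices is algebraic.
\end{thm}

The explicit solution is in Proposition~\ref{prop:solution} and Corollary~\ref{coro:cut}. It also leads to a joint limit law.

\begin{thm} \label{thm:joint}
  Let $X_{n,k}$ be the number of vertices of block degree $k$ in a uniform planar map, loopless planar map or bridgeless planar map with $n$ edges. There are constants $\mu_k$, depending on the family, such that for every $d \geq 1$, the vector $\big( (X_{n,k} - \mu_k n)/\sqrt n \big)_{1 \leq k \leq d}$ converges in law to a non-degenerate centered Gaussian vector. For general planar maps, we have
  \[
    \sum_{k \geq 1} \mu_k y^{k-1} = \frac{a}{2(1-a)},
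  \]
  where $a$ is the power series in $y$ with constant term $(7-\sqrt{17})/8$ satisfying
  \[
    3(7a-2-4a^2) = 2ya(1+2a-2a^2).
  \]
\end{thm}

Our starting point is an idea used by Fang \cite{Fang} for planar linear $\lambda$-terms. Such a term is determined by its skeleton, since planarity forces the binding of atoms. Its edge-connectivity can then be read from the \emph{excess} of sub-trees, which counts their free atoms. Once excesses are recorded as labels, $2$-connectedness fails exactly at the labels $0$. We apply this idea to vertex-connectivity in maps with arbitrary degrees, and we count the labels $0$ around each node instead of forbidding them. Block degrees then become local statistics, with the excess as the only catalytic parameter.

Our skeleton is a depth-first search tree. The encoding of maps by such trees goes back to Lehman \cite{WL72}, and variants appear in \cite{Bernardi, FPR, DH}. The detection of cut vertices by depth-first search is due to Tarjan \cite{Tarjan}. The shape of the parametrization that solves our equations is borrowed from the enumeration of maps with prescribed degrees \cite{BDG, Eynard}.

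Section~\ref{sec:prelim} fixes notation and states the known results that we use. In Section~\ref{sec:chara}, we characterize skeletons of maps and read block degrees from their labels. In Section~\ref{sec:enum}, we decompose skeletons and solve the resulting equations, which proves Theorem~\ref{thm:alg}. Section~\ref{sec:asympt} gives coefficient asymptotics that are uniform in the weights. From these we deduce Theorems~\ref{thm:clt} and~\ref{thm:joint} in Section~\ref{sec:laws}.

\section{Preliminaries} \label{sec:prelim}

A \tdef{planar map}, or simply \tdef{map}, is a connected graph embedded in the sphere, up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. All our maps are \tdef{rooted} at a corner, and we include the map with one vertex and no edge.

Two edges are in the same \tdef{block} if they are equal or lie on a common simple cycle. Each loop and each bridge thus forms a block. The \tdef{block degree} $\bd(v)$ of a vertex $v$ is the number of blocks incident to $v$. It is equal to the number of loops at $v$ plus the number of connected components left by the deletion of $v$. We call $v$ a \tdef{cut vertex} if $\bd(v) \geq 2$. Equivalently, as in \cite{DNS}, the edges can be split into two non-empty classes that meet only at $v$.

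Let $\KK = \mathbb{Q}[\lambda, \beta, u_1, u_2, \ldots]$ and $u_0 = 1$. We study the series
\[
  W = \sum_{\map} t^{\operatorname{edges}(\map)} \lambda^{\operatorname{loops}(\map)} \beta^{\operatorname{bridges}(\map)} \prod_{v \in \map} u_{\bd(v)} \in \KK[[t]],
\]
where the sum is over all maps. The \tdef{three families} of general, loopless and bridgeless maps correspond to $(\lambda,\beta) = (1,1)$, $(0,1)$ and $(1,0)$. The number $m_n$ of maps with $n$ edges is $\frac{2\cdot 3^n (2n)!}{n!(n+2)!}$ in the first family \cite{Tutte}, and $\frac{2(4n+1)!}{(n+1)!(3n+2)!}$ in the other two, which are dual to each other \cite{WL75}. Hence, for some $C_0>0$,
\begin{equation} \label{eq:mn}
  m_n = C_0\, n^{-5/2} \rho_0^{-n} \big(1+O(1/n)\big), \qquad \text{with } \rho_0 = \tfrac1{12} \text{ or } \tfrac{27}{256} \text{ respectively}.
\end{equation}

We encode the weights $u_k$ in two linear forms on $\KK[y]$, defined by
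\[
  \langle y^k \rangle = u_{k+1}, \qquad \langle y^k \rangle_* = u_k \qquad (k \geq 0).
\]
They act coefficientwise on series in other variables. A bracket does not depend on $y$, and it is always evaluated before any substitution for the other variables.

We write plane trees with dangling half-edges as nested lists. A \tdef{list} is a finite, possibly empty, sequence of \tdef{items}. An item is an \tdef{atom} $\circ$, a \tdef{binder} $\bullet$, or a \tdef{node} $[S']$, where $S'$ is again a list. We regard a list $S$ as the sequence of items of an additional node, its \tdef{root}, and we write $S_v$ for the list of a node $v$. The \tdef{size} of $S$ is its total number of atoms and non-root nodes, at all depths. The \tdef{word} of $S$ is the sequence of atoms and binders obtained by erasing all square brackets.

Given a map with a spanning tree, we cut each edge outside the tree into two halves, and walk around the tree from the root corner. The half met first becomes an atom, and the other one a binder. The resulting list is the \tdef{opening} of the map along the tree.

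\begin{prop}[See \cite{Mullin, WL72}] \label{prop:opening}
  Opening is a bijection from planar maps with $n$ edges and a distinguished spanning tree to lists of size $n$ whose word is well-parenthesized, with atoms as opening parentheses. The two halves of a cut edge are matching parentheses.
\end{prop}

We also need the quasi-powers theorem.

\begin{prop}[\cite{Hwang}, see also Section~IX.5 in \cite{FS}] \label{prop:qp}
  Let $Z_n$ be real random variables with $\EE\, e^{zZ_n} = e^{n\Phi(z) + \Psi(z)}(1+O(1/n))$ uniformly for complex $z$ near $0$, where $\Phi$ and $\Psi$ are analytic. Then $\EE Z_n = \Phi'(0) n + O(1)$ and $\Var Z_n = \Phi''(0) n + O(1)$. If $\Phi''(0) \neq 0$, then $(Z_n - \Phi'(0) n)/\sqrt{\Phi''(0) n}$ is at Kolmogorov distance $O(n^{-1/2})$ from the standard normal law.
\end{prop}

\section{Characterization of skeletons of maps and of their cut vertices} \label{sec:chara}

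\begin{defn} \label{defn:skeleton}
  We explore a map $\map$ from its root vertex. To explore a vertex, we scan its half-edges in counter-clockwise order, starting from the root corner for the root vertex, and otherwise starting after the half-edge of arrival, which is not scanned. When a scanned half-edge leads to an unvisited vertex, we keep its edge and explore that vertex before continuing. The kept edges form a spanning tree. The opening of $\map$ along this tree, walked in the order of the scan, is the \tdef{skeleton} $\sk(\map)$.
\end{defn}

Following \cite{Fang}, the \tdef{excess} $\ex$ of a list or an item is its number of atoms minus its number of binders, at all depths. A list $S$ is \tdef{admissible} if, for every node $v$ including the root, every prefix of the sequence of items $S_v$ has non-negative excess. It is \tdef{closed} if moreover $\ex(S)=0$.

By induction on the depth, $S$ is admissible if and only if, for every node $v$, each binder in the word of $S_v$ is matched with an earlier atom of that word. In this case, $\ex(S_v)$ atoms remain unmatched, and we call them \tdef{free} in $S_v$.

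\begin{prop} \label{prop:skeleton}
  The function $\sk$ is a bijection from planar maps with $n$ edges to closed lists of size $n$.
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:opening}, $\sk$ is injective and $S = \sk(\map)$ has excess $0$. Suppose that an atom is being scanned at $v$, and let $w$ be the other end of its edge. Then $w$ has been visited and still has a half-edge to scan, so its exploration is unfinished. Hence $w$ is $v$ or an ancestor of $v$. Every binder attached to a node $w$ is therefore matched with an atom in $S_w$. As this also holds for the descendants of $w$, the list $S$ is admissible.

  Conversely, a closed list $S$ has a well-parenthesized word, so it is the opening of a map $\map$ along some spanning tree. By admissibility, every binder attached to a node $w$ is matched inside $S_w$. In the walk around the tree, an atom thus leads to the current vertex or one of its ancestors, and a binder leads to the vertex of an earlier atom. These vertices are already visited, whereas a new edge of the tree leads to an unvisited vertex. By induction on the number of steps, the exploration of $\map$ follows this walk, and $\sk(\map) = S$.
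\end{proof}

We now identify the vertices of a map with the nodes of its skeleton. In an admissible list, let $i$ be an item of a node $v$, other than a binder. Its \tdef{label} $\ell(i)$ is the number of atoms of $i$ that are free in $S_v$. We denote by $\zero(v)$ the number of items of $v$ with label $0$. These quantities depend only on $S_v$.

\begin{prop} \label{prop:labels}
  Let $S = \sk(\map)$. Then we have the following.
  \begin{itemize}
  \item (\textbf{Loops}) The loops of $\map$ correspond to the atoms with label $0$.
  \item (\textbf{Bridges}) The bridges of $\map$ correspond to the non-root nodes with excess $0$.
  \item (\textbf{Blocks}) We have $\bd(v) = \zero(v)$ for the root, and $\bd(v) = \zero(v)+1$ otherwise.
  \end{itemize}
\end{prop}
\begin{proof}
  The binder of an atom attached to $v$ is attached to $v$ or to a strict ancestor of $v$. The first case occurs exactly when the atom is not free in $S_v$, which gives (\textbf{Loops}).

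  A bridge belongs to the spanning tree. The edges outside the tree with exactly one end in $S_w$ correspond to the free atoms of $S_w$. The edge from $w$ to its parent is thus a bridge if and only if $\ex(S_w)=0$.

  For (\textbf{Blocks}), deleting $v$ from the tree leaves one part for each child $w$ of $v$, and an upper part if $v$ is not the root. Any other edge leaving $S_w$ ends at $v$ or in the upper part, and exactly $\ell(w)$ of these edges end in the upper part. Each child with label $0$ therefore gives its own component of $\map - v$, and the other children are connected to the upper part. We conclude by adding the loops at $v$.
\end{proof}

For example, the skeletons of the loop, the bridge and the $2$-cycle are ${\circ}\,{\bullet}$, $[\,]$ and $[\circ]\,{\bullet}$. The list $[\,[\circ]\,{\bullet}\,{\circ}\,]\,{\bullet}$ encodes a chain of two $2$-cycles. Its middle vertex has labels $0$ and $1$, and thus block degree $2$.

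\section{Decomposition of skeletons and refined enumeration} \label{sec:enum}

A \tdef{factor} is a list of the form
\[
  i \; C_1 \,{\bullet}\; C_2 \,{\bullet} \cdots C_d \,{\bullet},
\]
where the \tdef{head} $i$ is an atom or a node with an admissible list, $0 \leq d \leq \ex(i)$, and $C_1, \ldots, C_d$ are closed lists.

\begin{lem} \label{lem:factor}
  Concatenation is a bijection from finite sequences of factors to admissible lists. In the concatenation, the head $i$ of a factor has label $\ex(i)-d$, which is the excess of the factor, and the items of each $C_j$ other than binders have label $0$.
\end{lem}
\begin{proof}
  A concatenation of factors is admissible. In it, each $C_j$ is matched within itself, the displayed binders of a factor are matched with atoms of its head, and no binder is matched outside its factor. This gives the labels. It also shows that the displayed binders of the first factor are exactly the binders of the root matched with atoms of the first item, which gives uniqueness.

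  For existence, the first item $i$ of a non-empty admissible list is not a binder. We mark the binders of the root that are matched with atoms of $i$. Since matching is non-crossing, the portions of the list between $i$ and the first mark, and between consecutive marks, are closed. The portion after the last mark, or after $i$ if there is none, is admissible. We conclude by induction.
\end{proof}

We give an admissible list $S$ of size $n$ the weight $t^n x^{\ex(S)}$, multiplied by $y^{\zero(v)}$ for the root $v$, by $u_{\zero(v)+1}$ for every other node $v$, by $\lambda$ for every atom with label $0$, and by $\beta$ for every non-root node with excess $0$. Let $H(x) \in \KK[x,y][[t]]$ be the sum of these weights, and set
\[
  M = H(0), \qquad G(x) = tx + t\br{H(x)}.
\]
Thus $M$ counts closed lists, and $G$ counts possible heads by their excess.

\begin{prop} \label{prop:equation}
  We have $W = \langle M \rangle_*$. The series $G \in t\KK[x][[t]]$ and $M \in 1 + t\KK[y][[t]]$ form the unique solution of
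  \begin{align}
    G(x) &= tx + t \br{ \left( \frac1M - x\,\frac{G(x)-G(M)}{x-M} \right)^{-1} }, \label{eq:G} \\
    M &= 1 + yM \Big( G(M) + (\lambda-1)tM + (\beta-1)t\br{M} \Big). \label{eq:M}
  \end{align}
\end{prop}
\begin{proof}
  The first claim follows from Propositions~\ref{prop:skeleton} and~\ref{prop:labels}. Write $G(x) = \sum_e G_e x^e$. By Lemma~\ref{lem:factor}, factors whose head has a positive label are counted by
  \[
    \sum_{e} G_e \sum_{j=1}^{e} x^j M^{e-j} = x\,\frac{G(x)-G(M)}{x-M}.
  \]
  Those whose head has label $0$ are counted by $yZ$, with $Z = G(M) + (\lambda-1)tM + (\beta-1)t\br{M}$. The two corrections account for heads that are atoms and nodes of excess $0$ respectively. Therefore
  \[
    \frac{1}{H(x)} = 1 - yZ - x\,\frac{G(x)-G(M)}{x-M}.
  \]
  At $x=0$ we get $1/M = 1-yZ$, and both equations follow. If $G$ and $M$ are known modulo $t^n$, then \eqref{eq:G} determines $G$ modulo $t^{n+1}$, after which \eqref{eq:M} does the same for $M$. This proves uniqueness.
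\end{proof}

We now solve these equations. Given $R \in t\KK[[t]]$ and $q \in 1+t\KK[y][[t]]$, we define
\begin{equation} \label{eq:param}
  \xi(\zeta) = \zeta - \br{ \frac{R^2q^3\zeta^2}{(1-Rq^2)(1-Rq\zeta)} }, \quad
  \eta(\zeta) = \frac1\zeta + L + R\zeta, \quad
  L = t\br{\frac{q}{1-Rq^2}}.
\end{equation}
The solution rests on the following identity.

\begin{lem} \label{lem:identity}
  Suppose that
  \begin{equation} \label{eq:R}
    R = t + t\br{\frac{Rq^2}{1-Rq^2}}.
  \end{equation}
  Then we have
  \begin{equation} \label{eq:identity}
    \xi(\zeta)\eta(\zeta) - 1 - t\xi(\zeta)^2 = t\br{ \frac{\xi(\zeta)-\xi(q)}{\eta(q)-\eta(\zeta)} }.
  \end{equation}
\end{lem}
\begin{proof}
  Put $e = 1/(1-Rq\zeta)$. As $\eta(q)-\eta(\zeta) = (\zeta-q)/(q\zeta e)$, the quotient in \eqref{eq:identity} lies in $\KK[y,\zeta][[t]]$. Consider the linear form $\nu(f) = t\langle fq/(1-Rq^2)\rangle$. We have $L = \nu(1)$, and \eqref{eq:R} reads $t = R - R\nu(q)$. Using $e - 1 = Rq\zeta e$, we obtain
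  \[
    t\xi(\zeta) = R\zeta\big(1-\nu(qe)\big), \qquad \eta(\zeta) - t\xi(\zeta) = \frac1\zeta + \nu(e).
  \]
  The left-hand side of \eqref{eq:identity}, multiplied by $t$, is thus
  \[
    R\zeta \Big( \nu\big((1-Rq^2)e\big) - \nu(e)\nu(qe) \Big).
  \]
  Let $\bar q, \bar e, \bar\nu$ be copies of $q, e, \nu$ in a second variable $\bar y$. The expression of $t\xi$ gives
  \[
    t\,\frac{\xi(\zeta)-\xi(q)}{\zeta-q} = R - R\,\bar\nu\left( \frac{\bar q\bar e}{1-Rq\bar q} \right).
  \]
  The right-hand side of \eqref{eq:identity}, multiplied by $t$, is thus
  \[
    R\zeta \left( \nu\big((1-Rq^2)e\big) - \nu\bar\nu\left( e\bar e\,\frac{\bar q(1-Rq^2)}{1-Rq\bar q} \right) \right).
  \]
  Since $\nu(e)\nu(qe) = \nu\bar\nu(e\bar e\bar q)$, the two expressions differ by
  \[
    R^2\zeta\; \nu\bar\nu\left( \frac{e\bar e\, q\bar q\,(q-\bar q)}{1-Rq\bar q} \right).
  \]
  This is zero, because the argument is antisymmetric in $y$ and $\bar y$.
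\end{proof}

\begin{prop} \label{prop:solution}
  There is a unique pair $(R,q)$ as above that satisfies \eqref{eq:R} and
  \begin{equation} \label{eq:q}
    M = 1 + y\Big( MP - 1 + (\lambda-1)tM^2 + (\beta-1)tM\br{M} \Big),
  \end{equation}
  where $M = \xi(q)$ and $P = \eta(q)$. This series $M$ is the one in Proposition~\ref{prop:equation}, so that $W = \langle \xi(q) \rangle_*$.
\end{prop}
\begin{proof}
  By \eqref{eq:param}, every term of $M-q$ and of $MP-1$ has a factor $R$ or $t$. If $R$ and $q$ are known modulo $t^n$, then \eqref{eq:R} determines $R$ modulo $t^{n+1}$, after which \eqref{eq:q} does the same for $q$. This gives existence and uniqueness.

  As $\xi(\zeta) - \zeta \in t\zeta^2\KK[\zeta][[t]]$, the substitution $x = \xi(\zeta)$ is invertible, and $\eta(\zeta) - 1/\xi(\zeta)$ lies in $t\KK[\zeta][[t]]$. We may thus define $G \in t\KK[x][[t]]$ by $G(\xi(\zeta)) = \eta(\zeta) - 1/\xi(\zeta)$. Then $G(M) = P - 1/M$, and \eqref{eq:q} becomes \eqref{eq:M}. For $x = \xi(\zeta)$, we also have
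  \[
    \frac1M - x\,\frac{G(x)-G(M)}{x-M} = x\,\frac{\eta(q)-\eta(\zeta)}{\xi(\zeta)-\xi(q)},
  \]
  so \eqref{eq:identity} divided by $x$ is \eqref{eq:G}. We conclude by the uniqueness in Proposition~\ref{prop:equation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  We take $u_k = u_K$ for all $k \geq K$. Both linear forms then vanish on the multiples of $y^K(y-1)$, so we may reduce $q$ and \eqref{eq:q} modulo this polynomial. We obtain $K+2$ rational equations for $R$ and the $K+1$ coefficients of $q$, and $W$ is a rational function of these unknowns. At $t=0$, equation \eqref{eq:R} reads $R=0$, and at $t=R=0$, equation \eqref{eq:q} reads $q=1$. The Jacobian matrix is thus triangular and invertible at $t=0$. A solution of a square system of rational equations with non-zero Jacobian determinant is algebraic over the field of coefficients \cite[Chapter~VIII, Section~5]{Lang}, which is here $\mathbb{Q}(t,\lambda,\beta,u_1,\ldots,u_K)$.
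\end{proof}

For cut vertices alone, only three unknowns are needed.

\begin{coro} \label{coro:cut}
  The generating function of planar maps, with $t$ marking edges and $u$ marking cut vertices, is
  \[
    u\,\xi(q_1) + (1-u)\,\eta(q_0) = 1 + 2t + (1+8u)t^2 + (2+40u+12u^2)t^3 + \cdots.
  \]
  Here, brackets mean $\langle f(q) \rangle = uf(q_1) + (1-u)f(q_0)$, and the series $R = O(t)$ and $q_0, q_1 = 1+O(t)$ are determined by \eqref{eq:R}, $\xi(q_0)=1$ and $\eta(q_1)=1$.
\end{coro}
\begin{proof}
  Take $\lambda=\beta=u_1=1$ and $u_k=u$ for $k\geq2$, and let $q_0, q_1$ be the values of $q$ at $y=0,1$. The last two equations are \eqref{eq:q} at these two points. We also read from \eqref{eq:q} that $M = 1 + (\eta(q_0)-1)y + O(y^2)$, which gives the stated value of $\langle M \rangle_*$.
\end{proof}

\section{Asymptotic enumeration with weights on block degrees} \label{sec:asympt}

From now on, we fix one of the three families and an integer $K\geq2$. We take $u_k=u_K$ for $k \geq K$, with $\uu = (u_1,\ldots,u_K) \in \CC^K$ close to $\one = (1,\ldots,1)$. We work in the algebra $A = \CC[y]/(y^K(y-1))$. For $f \in A$, we write $f_0$ and $f_1$ for its values at $y=0$ and $y=1$. Then $f$ is invertible if and only if $f_0f_1 \neq 0$, and $\br{f} = f_1$ when $\uu=\one$.

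We use $s = Rq_1^2$ as a parameter. For $(s,q) \in \CC \times A$, we set
\[
  R = \frac{s}{q_1^2}, \qquad T = 1+\br{\frac{Rq^2}{1-Rq^2}}, \qquad t = \frac RT,
\]
so that \eqref{eq:R} holds. Let $E(s,q,\uu) \in A$ be the left-hand side of \eqref{eq:q} minus its right-hand side. We put $Q = 1+2s$ for general maps, and $Q = 1/(1-s)$ for the other two families.

\begin{lem} \label{lem:continuation}
  For some $\varepsilon>0$, the equation $E=0$ has a solution $q(s,\uu)$ that is analytic for $|s|<\frac14+\varepsilon$ and $\uu$ near $\one$, with $q(0,\uu)=1$. Along this solution, $t$, $M$ and $E$ are analytic, and $\partial E/\partial q$ is invertible. For $\uu=\one$ and $|s| \leq \frac14$, we have $q_1=Q$, $t = s(1-s)/Q^2$ and $|q_0-1| \leq \frac3{10}$.
\end{lem}
\begin{proof}
  We first take $\uu=\one$ and $|s|\leq\frac14$, and we split $A$ as $\CC \times \CC[y]/(y^K)$. We have $T = 1/(1-s)$, $P_1 = (1+2s)/q_1$ and $M_1 = q_1(1-2s)/(1-s)^2$. The first component of $E$ is thus
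  \[
    E_1 = M_1\big(1-P_1+(2-\lambda-\beta)tM_1\big) = \frac{1-2s}{(1-s)^2}\,(q_1-Q).
  \]
  It depends on $q$ only through $q_1$, and has the simple zero $q_1=Q$. With this value,
  \[
    \xi(\zeta) = \zeta - \frac{s^2\zeta^2}{(1-s)(Q-s\zeta)}.
  \]
  The denominator is $(1-s)(1+s(2-\zeta))$ or $1-s(1-s)\zeta$. For $|\zeta-1|\leq\frac12$, its modulus is at least $\frac{15}{32}$, so $|\xi(\zeta)-\zeta| \leq \frac3{10}$. By Rouch\'e's theorem, $\xi-1$ has exactly one zero $q_0$ in this disc. It is simple, and $|q_0-1|\leq\frac3{10}$.

  The second component of $E$ has the form $\xi(q)-1-y\,\psi(q)$, with $\psi$ analytic near $q_0$. As $\xi'(q_0)\neq0$, its vanishing determines the coefficients of $q$ modulo $y^K$ one by one. Its differential, at fixed $q_1$, is the multiplication by an element with constant term $\xi'(q_0)$. Hence $\partial E/\partial q$ is block triangular and invertible.

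  For $E$ to be analytic also in $\uu$, we need $1-Rq_iq_j \neq 0$ for $i,j\in\{0,1\}$. Only the case $i=j=0$ remains to be checked. If $Q=1/(1-s)$, then $|Rq_0^2| \leq \frac{25}{64}(\frac{13}{10})^2<1$. If $Q=1+2s$, then
  \[
    Q^2(1-Rq_0^2) = (1+3s+4s^2) - s(q_0^2-1).
  \]
  Both roots of $1+3s+4s^2$ have modulus $\frac12$, so the first term has modulus at least $\frac14$. The second has modulus less than $\frac14$.

  The implicit function theorem, with its uniqueness statement and the compactness of the disc, now extends the solution to the stated domain. Finally, $E(0,q,\uu) = q-1$.
\end{proof}

We denote by $\tau(s,\uu)$ and $\omega(s,\uu)$ the values of $t$ and $\langle M \rangle_*$ along this solution, and by a prime their derivatives in $s$. As $\tau = s+O(s^2)$, the uniqueness of the formal solution gives $W(\tau(s,\uu)) = \omega(s,\uu)$ for small $s$. We now show that $\tau'$ and $\omega'$ keep a common zero when the weights vary. This is why the exponent $-5/2$ persists.

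\begin{prop} \label{prop:critical}
  There is an analytic function $s_c(\uu)$ near $\one$, with $s_c(\one)=\frac14$, such that $\tau'$ and $\omega'$ both vanish at $s = s_c(\uu)$.
\end{prop}
\begin{proof}
  Near $s=\frac14$ and $\uu=\one$, we replace the coordinates $(s,q)$ by $r=\sqrt s/q_1$ and $a = rq \in A$, so that $R=r^2$ and $s=a_1^2$. Then
  \begin{equation} \label{eq:ra}
  \begin{gathered}
    T = 1+\br{\frac{a^2}{1-a^2}}, \quad t = \frac{r^2}{T}, \quad L = \frac rT\br{\frac{a}{1-a^2}}, \quad P = r\Big(a+\frac1a\Big)+L, \\
    M = \frac{\Xi(a)}{r}, \quad \text{where} \quad \Xi(z) = Tz-\br{g}, \quad g = \frac{a^2z}{(1-a^2)(1-az)}.
  \end{gathered}
  \end{equation}
  Let $D$ be the derivative along the vector field
  \[
    Dr = r, \qquad Da = \frac{a(1+a)}{1-a}, \qquad Dz = \frac{z(1+z)}{1-z}.
  \]
  It commutes with brackets and with the substitution $z=a$. With $\gamma = \frac{a^2}{(1-a^2)(1-a)^2}$, differentiation gives
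  \begin{align*}
    D\,\frac{a^2}{1-a^2} &= 2\gamma, & D\,\frac{a}{1-a^2} &= \frac{a}{1-a^2}+2\gamma, \\
    D\Big(ra+\frac ra\Big) &= -2r, & Dg &= g+\frac{2z\gamma}{1-z}.
  \end{align*}
  We put $\kappa = T-\br{\gamma}$. Then $DT = 2(T-\kappa)$, and it follows that
  \begin{equation} \label{eq:D}
    Dt = \frac{2\kappa t}{T}, \qquad DP = \frac{2\kappa(L-r)}{T}, \qquad DM = \frac{2\kappa a^2}{r(1-a)}.
  \end{equation}

  For $\uu=\one$, we have $\kappa = \frac{1-2a_1}{(1-a_1^2)(1-a_1)^2}$, which has a simple zero at $s=\frac14$. Along the solution $q(s,\uu)$, the function $\kappa$ thus has a zero $s_c(\uu)$ that is analytic in $\uu$. At this point, \eqref{eq:D} gives $Dt=DP=DM=0$. As $E$ is a function of $t$, $P$ and $M$, we also have $DE=0$, so $D$ is tangent to the smooth curve $E=0$. Since $Ds = 2a_1^2(1+a_1)/(1-a_1) \neq 0$, it is a non-zero multiple of the derivative in $s$ along this curve. Hence $\tau'=\omega'=0$.
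\end{proof}

\begin{prop} \label{prop:asympt}
  Let $\rho(\uu) = \tau(s_c(\uu),\uu)$. There is an analytic function $C$ with $C(\one)\neq0$ such that, uniformly for $\uu$ near $\one$,
  \[
    [t^n]W = C(\uu)\, n^{-5/2}\rho(\uu)^{-n}\big(1+O(1/n)\big).
  \]
\end{prop}
\begin{proof}
  For $\uu=\one$, we have $\tau = s/\varphi(s)$, with $\varphi = (1+2s)^2/(1-s)$ or $\varphi=(1-s)^{-3}$. Then $\rho(\one)=\rho_0$, and $\tau'$ is $(1-4s)/(1+2s)^3$ or $(1-4s)(1-s)^2$. After shrinking $\varepsilon$ and the neighborhood of $\one$, the only zeros of $\tau$ and $\tau'$ in $|s|<\frac14+\varepsilon$ are thus $0$ and $s_c$ respectively, and both are simple. By Proposition~\ref{prop:critical}, $\chi=\omega'/\tau'$ is analytic in this disc. As $\chi(s) = \frac{dW}{dt}(\tau(s))$ near $0$, Cauchy's formula for $d^2W/dt^2$ gives
  \[
    n(n-1)\,[t^n]W = \frac1{2\pi i}\oint \chi'(s)\,\tau(s)^{1-n}\,ds.
  \]

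  We integrate on the circle $s=s_ce^{i\theta}$, with $|\theta|\leq\pi$. Near $\theta=0$, we have $\log(\tau/\rho) = c(\uu)\theta^2+O(\theta^3)$, with $c$ analytic and $c(\one)>0$. We fix $\theta_0>0$ such that the real part of this expression is at least $c(\one)\theta^2/2$ for $|\theta|\leq\theta_0$ and $\uu$ near $\one$. Since all coefficients of $\varphi$ are positive, $|\tau/\rho|$ is bounded below by a constant larger than $1$ for $\theta_0\leq|\theta|\leq\pi$ and $\uu=\one$. By continuity, this remains true for $\uu$ near $\one$. Laplace's method thus applies uniformly. Odd terms cancel on the symmetric range, and we obtain
  \[
    [t^n]W = n^{-5/2}\rho^{-n}\big(C(\uu)+O(1/n)\big), \qquad C(\uu) = \frac{s_c\,\rho\,\chi'(s_c)}{2\sqrt{\pi c}}.
  \]
  Comparing with \eqref{eq:mn}, we get $C(\one)=C_0\neq0$.
\end{proof}

\section{Limit laws of cut vertices and block degrees} \label{sec:laws}

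Let $\mathbf{X}_n = (X_{n,1},\ldots,X_{n,K-1},\sum_{k\geq K}X_{n,k})$ for a uniform map with $n$ edges in our family. For $\mathbf{h}\in\mathbb{R}^K$, Proposition~\ref{prop:asympt} shows that $\mathbf{h}\cdot\mathbf{X}_n$ satisfies the hypothesis of Proposition~\ref{prop:qp} with
\begin{equation} \label{eq:Phi}
  \Phi(z) = \log\rho_0-\log\rho(e^{zh_1},\ldots,e^{zh_K}).
\end{equation}
Cut vertices correspond to $K=2$ and $\mathbf{h}=(0,1)$. It remains to rule out degeneracy and to compute the constants.

\begin{lem} \label{lem:switch}
  For $\mathbf{h}\neq0$, we have $\Phi''(0)>0$. Moreover, for every $\theta_0>0$, we have $\EE\, e^{i\theta X_n}=O(1/n)$ uniformly for $\theta_0\leq|\theta|\leq\pi$.
\end{lem}
\begin{proof}
  Let $N=2K+1$. A \tdef{gadget} is the skeleton of a map with $N$ edges, no loop, no bridge, and a root vertex of degree $2$. It consists of a node of excess $1$ followed by a binder. Let $p$ be the number of gadgets. The \tdef{type} of a gadget is the vector that counts its non-root vertices by block degree, as in $\mathbf{X}_n$.

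  Let $\mathbf{e}_1,\ldots,\mathbf{e}_K$ be the standard basis. The $N$-cycle has type $(N-1)\mathbf{e}_1$. For $2\leq k\leq K$, take a $2$-cycle and attach $k-1$ bundles of at least two parallel edges to its non-root vertex, with $N$ edges in total. This gives the type $\mathbf{e}_k+(k-1)\mathbf{e}_1$. Attaching one block with three vertices instead gives $\mathbf{e}_2+2\mathbf{e}_1$. The differences of types therefore generate $\mathbb{Z}^K$.

  An \tdef{occurrence} in a skeleton is a pair of consecutive items of a node that form a gadget. All gadgets have the same size, so occurrences are disjoint. By Proposition~\ref{prop:labels}, replacing the gadget in an occurrence by another one keeps the map in its family, and changes no block degree outside the occurrence. It also creates or destroys no other occurrence. Let $Y_n$ be the number of occurrences. Conditionally on their positions and on the rest of the skeleton, $\mathbf{X}_n$ is thus a constant plus the sum of the types of $Y_n$ independent uniform gadgets. It follows that
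  \[
    \Var(\mathbf{h}\cdot\mathbf{X}_n) \geq \delta\,\EE Y_n, \qquad |\EE\, e^{i\theta X_n}| \leq \EE\,(1-\delta')^{Y_n} \quad (\theta_0\leq|\theta|\leq\pi),
  \]
  with $\delta>0$ and $0<\delta'<1$ independent of $n$.

  A skeleton of size $n$ has $2n+1$ positions where a closed list can be inserted. Inserting or removing a gadget keeps the map in its family. Removing one marked occurrence, or an ordered pair of them, gives
  \begin{align*}
    \EE Y_n &= p\,(2n-2N+1)\,\frac{m_{n-N}}{m_n}, \\
    \EE[Y_n(Y_n-1)] &= p^2(2n-4N+1)(2n-4N+2)\,\frac{m_{n-2N}}{m_n}.
  \end{align*}
  By \eqref{eq:mn}, we have $\EE Y_n = 2p\rho_0^Nn+O(1)$ and $\Var Y_n=O(n)$. The first claim follows from Proposition~\ref{prop:qp}. The second follows since $\PP[Y_n<p\rho_0^Nn]=O(1/n)$ by Chebyshev's inequality.
\end{proof}

We compute the constants in the coordinates \eqref{eq:ra}, around the \tdef{base point} $\uu=\one$, $s=\frac14$. There, we have $a_1=\frac12$, $T=\frac43$ and $\Xi(z) = z-\frac{z^2}{3(2-z)}$. We write $b=a_0$. It satisfies $\Xi(b)=r$, and $|b/r-1|\leq\frac3{10}$ by Lemma~\ref{lem:continuation}. Hence
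\begin{equation} \label{eq:base}
  r=\frac13,\quad b=\frac{7-\sqrt{17}}8 \qquad\text{or}\qquad r=\frac38,\quad b=\frac{57-3\sqrt{105}}{64},
\end{equation}
for general maps and for the other two families respectively.

\begin{prop} \label{prop:mean}
  Suppose that the weights vary in such a way that $\br{f} = f_1+\epsilon\Lambda(f)$, for a fixed linear form $\Lambda$ on $A$. Then the derivative of $-\log\rho$ at $\epsilon=0$ is
  \[
    \Lambda\left(\frac{a}{2(1-a)}\right), \quad
    \Lambda\left(\frac{3a(3-a)}{8(1-a)(2-a)}\right), \quad
    \Lambda\left(\frac{3a(3-a)}{8(1-a)(2-a)}-\frac{27M}{128}\right)
  \]
  for general, loopless and bridgeless maps respectively, with $a$ and $M$ taken at the base point.
\end{prop}
\begin{proof}
  Since $\tau'=0$ at the base point, we may keep $a_1=\frac12$ fixed. Up to $O(\epsilon^2)$, we obtain from \eqref{eq:ra} that
  \begin{gather*}
    T = \frac43+\epsilon\Lambda\left(\frac{a^2}{1-a^2}\right), \qquad
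    \frac{P_1}{r} = 3+\epsilon\Lambda\left(\frac{3a(2-a)}{8(1-a^2)}\right), \\
    \frac{tM_1}{r} = \frac13-\epsilon\Lambda\left(\frac{a^2(4+a)}{8(2-a)(1-a^2)}\right).
  \end{gather*}
  In the three families, \eqref{eq:q} at $y=1$ reads respectively
  \[
    P_1=1, \qquad P_1-tM_1=1, \qquad P_1-tM_1=1+\epsilon t\Lambda(M).
  \]
  This determines $1/r$ to first order. We conclude by substituting in $-\log t = 2\log(1/r)+\log T$.
\end{proof}

\begin{prop} \label{prop:variance}
  For cut vertices in general maps, we have
  \[
    \Phi'(0)=\frac{5-\sqrt{17}}4, \qquad \Phi''(0)=\frac{4883\sqrt{17}-20043}{1088}.
  \]
\end{prop}
\begin{proof}
  We take $\uu=(1,1-w)$, so that $\br{f} = (1-w)f_1+wf_0$. We write $\alpha=a_1$, and we set
  \[
    U = \frac{1-\alpha^2}{1-b^2}-1, \qquad V = \frac{(1-\alpha^2)(1+\alpha^2+\alpha b)}{(1-b^2)(1+2\alpha^2)}-1, \qquad J=2V-U.
  \]
  Then $T=(1+wU)/(1-\alpha^2)$, and the equations $P_1=1$ and $M_0=1$ become
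  \begin{equation} \label{eq:b}
    r = \frac{\alpha(1+wU)}{(1+2\alpha^2)(1+wV)} = b-\frac{(1-w)\alpha^3b^2}{(1-\alpha^2)(1-\alpha b)}-\frac{wb^5}{(1-b^2)^2}.
  \end{equation}
  The second equality defines $b$ as a function of $\alpha$ and $w$. The first one gives
  \[
    -\log t = F(\alpha)+wJ+w^2\Big(\frac{U^2}2-V^2\Big)+O(w^3), \qquad F(\alpha)=\log\frac{(1+2\alpha^2)^2}{\alpha^2(1-\alpha^2)}.
  \]
  Now $-\log\rho$ is the critical value of this function of $\alpha$ near $\frac12$, and we have $F'(\frac12)=0$ and $F''(\frac12)=\frac{128}9$. Therefore $\log(\rho_0/\rho) = wJ+w^2B+O(w^3)$, with
  \[
    B = \frac{U^2}2-V^2+\partial_bJ\,\partial_wb-\frac{9}{256}\big(\partial_\alpha J+\partial_bJ\,\partial_\alpha b\big)^2,
  \]
  where all quantities are taken at the base point. From \eqref{eq:base}, and by implicit differentiation of \eqref{eq:b}, we find
  \begin{align*}
    U &= \frac{21\sqrt{17}-101}{104}, & \partial_\alpha J &= \frac{5-17\sqrt{17}}{39}, & \partial_\alpha b &= \frac{9\sqrt{17}-31}{12}, \\
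    V &= \frac{47\sqrt{17}-231}{208}, & \partial_bJ &= \frac{9-\sqrt{17}}{4}, & \partial_wb &= \frac{1538\sqrt{17}-6375}{5746}.
  \end{align*}
  This gives $J=(\sqrt{17}-5)/4$ and $B=(5155\sqrt{17}-21403)/2176$. With $w=1-e^z$, we obtain $\Phi'(0)=-J$ and $\Phi''(0)=2B-J$, which are the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
  By \eqref{eq:Phi}, Lemma~\ref{lem:switch} and Proposition~\ref{prop:qp}, the variance estimate and the central limit theorem hold in the three families, with $\mu=\Phi'(0)$ and $\sigma^2=\Phi''(0)>0$. For general maps, these constants are given by Proposition~\ref{prop:variance}. For the other families, we apply Proposition~\ref{prop:mean} with $\Lambda(f)=f_1-f_0$. For loopless maps, this gives
  \[
    \mu = 1-\frac{3}{4(1-b)(2-b)} = \frac{3955-351\sqrt{105}}{1792}.
  \]
  For bridgeless maps, we have $M_1=\frac{32}{27}$ and $M_0=1$, so $\mu$ is smaller by $\frac5{128}$.

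  For the local limit theorem, we write
  \[
    \PP[X_n=k] = \frac1{2\pi}\int_{-\pi}^{\pi}e^{-ik\theta}\,\EE\, e^{i\theta X_n}\,d\theta.
  \]
  For $\theta_0$ small enough and $|\theta|\leq\theta_0$, Proposition~\ref{prop:asympt} gives
  \[
    \EE\, e^{i\theta X_n} = e^{in\mu\theta-n\sigma^2\theta^2/2}+O\Big(\big(n^{-1}+|\theta|+n|\theta|^3\big)\,e^{-n\sigma^2\theta^2/4}\Big).
  \]
  The main term yields the Gaussian density up to an exponentially small error, and the error term has integral $O(1/n)$. The range $|\theta|\geq\theta_0$ contributes $O(1/n)$ by Lemma~\ref{lem:switch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
  We take $K=d+1$. In \eqref{eq:Phi}, $\Phi'(0)$ is a linear form in $\mathbf{h}$, and $\Phi''(0)$ is a quadratic form, which is positive definite by Lemma~\ref{lem:switch}. The convergence follows from Proposition~\ref{prop:qp} and the Cram\'er--Wold theorem. For general maps and $k<K$, Proposition~\ref{prop:mean} with $\Lambda(f)=[y^{k-1}]f$ gives $\mu_k=[y^{k-1}]\frac{a}{2(1-a)}$. At the base point, we have
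  \[
    M=\frac{2a(3-2a)}{2-a}, \qquad P=\frac{2a^2+a+2}{6a}.
  \]
  Equation \eqref{eq:q}, which reads $M-1=y(MP-1)$, is thus the stated equation for $a$ modulo $y^K$, and the constant term of $a$ is given by \eqref{eq:base}. As $K$ is arbitrary, the result follows.
\end{proof}

\begin{rmk}
  Our constants can be compared with \cite{DNS}. The value $\sigma^2=0.082835\ldots$ agrees with the estimate $0.082788$ obtained there from about $2\cdot10^5$ samples, for which the standard error is about $3\cdot10^{-4}$. Theorem~\ref{thm:joint} gives $\mu_1=(\sqrt{17}-3)/4$, so $\mu_1+\mu=\frac12$, which is the known asymptotic number of vertices per edge.
\end{rmk}

\begin{rmk}
  Proposition~\ref{prop:solution} holds for arbitrary weights, but our asymptotic analysis only covers weights close to $1$. With a large weight on cut vertices, one may expect the giant block to disappear, as it does for a large weight on blocks \cite{FlSa}. We do not prove this here. Corollary~\ref{coro:cut} provides an explicit system in which such a transition could be located.
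\end{rmk}

\begin{thebibliography}{DHW25}

\bibitem[BDG02]{BDG} J.~Bouttier, P.~Di~Francesco and E.~Guitter. Census of planar maps: from the one-matrix model solution to a combinatorial proof. \emph{Nuclear Phys. B}, 645:477--499, 2002.

\bibitem[Ber07]{Bernardi} O.~Bernardi. Bijective counting of Kreweras walks and loopless triangulations. \emph{J. Combin. Theory Ser. A}, 114:931--956, 2007.

\bibitem[DH22]{DH} E.~Duchi and C.~Henriet. A bijection between rooted planar maps and generalized fighting fish. arXiv:2210.16635, 2022.

\bibitem[DHW25]{DHW} M.~Drmota, E.-M.~Hainzl and N.~Wormald. Asymptotic normality of pattern occurrences in random maps. \emph{J. London Math. Soc.}, 2025. arXiv:2406.05501.

\bibitem[DNS23]{DNS} M.~Drmota, M.~Noy and B.~Stufler. Cut vertices in random planar maps. \emph{Electron. J. Combin.}, 30(3):P3.32, 2023. arXiv:2104.14151.

\bibitem[DNY22]{DNY} M.~Drmota, M.~Noy and G.-R.~Yu. Universal singular exponents in catalytic variable equations. \emph{J. Combin. Theory Ser. A}, 185:105522, 2022.

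\bibitem[DP13]{DP} M.~Drmota and K.~Panagiotou. A central limit theorem for the number of degree-$k$ vertices in random maps. \emph{Algorithmica}, 66:741--761, 2013.

\bibitem[DS26]{DS} M.~Drmota and Z.~Salvy. Asymptotic transfer in critical recursive composition schemes. arXiv:2603.06185, 2026.

\bibitem[Eyn16]{Eynard} B.~Eynard. \emph{Counting Surfaces}. Birkh\"auser, 2016.

\bibitem[Fan23]{Fang} W.~Fang. Bijections between planar maps and planar linear normal $\lambda$-terms with connectivity condition. \emph{Adv. in Appl. Math.}, 148:102532, 2023.

\bibitem[FS09]{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[FS23]{FlSa} W.~Fleurat and Z.~Salvy. A phase transition in block-weighted random maps. arXiv:2302.01723, 2023.

\bibitem[FPR17]{FPR} W.~Fang and L.-F.~Pr\'eville-Ratelle. The enumeration of generalized Tamari intervals. \emph{European J. Combin.}, 61:69--84, 2017.

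\bibitem[GNR13]{GNR} O.~Gim\'enez, M.~Noy and J.~Ru\'e. Graph classes with given 3-connected components: asymptotic enumeration and random graphs. \emph{Random Structures Algorithms}, 42:438--479, 2013.

\bibitem[Hai26]{Hainzl} E.-M.~Hainzl. Asymptotic normality of pattern counts in random maps II. arXiv:2603.19485, 2026.

\bibitem[Hwa98]{Hwang} H.-K.~Hwang. On convergence rates in the central limit theorems for combinatorial structures. \emph{European J. Combin.}, 19:329--343, 1998.

\bibitem[Lan02]{Lang} S.~Lang. \emph{Algebra}. Springer, revised third edition, 2002.

\bibitem[Mul67]{Mullin} R.~C.~Mullin. On the enumeration of tree-rooted maps. \emph{Canad. J. Math.}, 19:174--183, 1967.

\bibitem[Tar72]{Tarjan} R.~Tarjan. Depth-first search and linear graph algorithms. \emph{SIAM J. Comput.}, 1:146--160, 1972.

\bibitem[Tut63]{Tutte} W.~T.~Tutte. A census of planar maps. \emph{Canad. J. Math.}, 15:249--271, 1963.

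\bibitem[WL72]{WL72} T.~R.~S.~Walsh and A.~B.~Lehman. Counting rooted maps by genus II. \emph{J. Combin. Theory Ser. B}, 13:122--141, 1972.

\bibitem[WL75]{WL75} T.~R.~S.~Walsh and A.~B.~Lehman. Counting rooted maps by genus III: nonseparable maps. \emph{J. Combin. Theory Ser. B}, 18:222--259, 1975.

\end{thebibliography}

\end{document}
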